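\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of the logarithmic wavefront law]{Failure of the Logarithmic Wavefront Law for the Nonlinear Random Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the wavefront of the $1D$ cubic Schr\"odinger equation with an i.i.d. potential obeys no logarithmic or polylogarithmic bound uniformly in the initial data. At fixed large disorder and any fixed nonlinearity, almost surely, for every $A$ and all large $T$, some wave packet concentrated in $|j|\le(\ln T)^{C}$ has moved nearly all of its mass beyond $(\ln T)^A$ at time $T$. Here $C$ does not depend on $A$. For weak nonlinearity, the same theorem rules out localization of all data over any stretched exponential time.
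\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional Anderson model \cite{And58} is the operator
\[
(H_0q)_j=\epsilon_1(q_{j-1}+q_{j+1})+v_jq_j
\]
on $\ell^2(\Z)$, where the $v_j$ are independent and uniformly distributed on $[0,1]$. Almost surely it has a basis of exponentially decaying eigenfunctions (see \cite{AW15}). Thus a solution of $\ii\dot q=H_0q$ keeps all but a small part of its mass in a fixed interval forever. A basic question is how much of this survives for the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\ii\dot q_j=\epsilon_1(q_{j-1}+q_{j+1})+v_jq_j+\epsilon_2|q_j|^2q_j .
\end{equation}

Simulations \cite{PS08,FKS09} show subdiffusive spreading, whereas the rigorous results concern stability. Solutions that stay localized for all time were constructed by Fr\"ohlich--Spencer--Wayne \cite{FSW86} in a related model, and by Bourgain--Wang \cite{BW08} and Liu--Wang \cite{LW24} for \eqref{nls}. Bourgain--Wang \cite{BW07} bounded the second moment when the nonlinearity decays in space. For chains without linear hopping, De Roeck--Giacomin--Hannani--Huveneers \cite{DGHH25} showed that the maximum of a wave packet decays more slowly than any power of $t$.

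Arbitrary $\ell^2$ data were first treated by Wang--Zhang \cite{WZ09}. Their theorem has the form
\begin{equation}\label{front}
\sum_{|j|>j_0}|q_j(0)|^2<\delta\quad\Longrightarrow\quad\sum_{|j|>j_0+N}|q_j(t)|^2<2\delta\quad\text{for }|t|\le T,
\end{equation}
where $T$ is any power of $1/\epsilon$, $\epsilon=\epsilon_1+\epsilon_2$, and the displacement $N$ of the wavefront does not depend on the datum. Cong--Shi--Zhang \cite{CSZ21} reached $T=\delta\exp(c|\ln\epsilon|^2/\ln|\ln\epsilon|)$ with $N$ at most of order $\ln T$. Higher dimensions were studied in \cite{CSW24}, and Mi--Sun--Wang--Zhao \cite{MSWZ26} recently bounded the second moment on the same time scale. The result of \cite{CSZ21} confirms, on that time scale, the logarithmic form of the following conjecture.

\begin{conj}[Wang--Zhang, see \cite{CSZ21}]\label{conj}
For large times the displacement $N$ grows like $T^{0+}$, and possibly only like $\ln T$.
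\end{conj}

In the opposite direction, Basko \cite{Bas11} argued heuristically that rare chaotic triples of sites drive Arnold diffusion and cause spreading faster than logarithmic. Energy transfer has been proved in lattices with specially chosen couplings \cite{KLS14,GG22}. We know of no published lower bound on the speed of spreading for \eqref{nls}. Our main result is the following.

\begin{thm}\label{main}
There are absolute constants $\epsilon_0>0$ and $C_0\ge1$ such that, for $0<\epsilon_1<\epsilon_0$, the following holds almost surely. Given $A,B\ge1$, there is $T_0$ such that for all
\[
T\ge T_0,\qquad(\ln T)^{-B}\le\epsilon_2\le B,
\]
equation \eqref{nls} has a solution with $\|q\|_{\ell^2}=1$ and exponentially decaying initial datum, for which
\begin{equation}\label{m1}
\sum_{|j|>(\ln T)^{C_0B}}|q_j(0)|^2\le(\ln T)^{-A},\qquad
\sum_{|j|\le(\ln T)^{A}}|q_j(T)|^2\le\frac1{\ln T}.
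\end{equation}
Moreover $\|q(T)\|_{\ell^\infty}\le1/\ln T$ and
\begin{equation}\label{m2}
\sum_jj^2|q_j(T)|^2\ge(\ln T)^A\sum_j(1+j^2)|q_j(0)|^2 .
\end{equation}
\end{thm}

\begin{rem}
\begin{itemize}
\item[]
\item At fixed $\epsilon_1,\epsilon_2$, the implication \eqref{front} fails for $N=(\ln T)^A$, for every $A$ and every $\delta<1/2$. It fails with $j_0$ much smaller than $N$, which cannot happen when $\epsilon_2=0$ (see \eqref{sule}). So the logarithmic form of Conjecture \ref{conj} is false when it is read uniformly in the data, as the theorems of \cite{WZ09,CSZ21} are.
\item Take $T=\exp(\epsilon_2^{-1/B})$ and let $\epsilon_2\to0$. Then nearly all the mass of a packet leaves its initial region by a stretched exponential time with an arbitrarily small exponent. Hence localization admits no Nekhoroshev-type estimate valid for all data.
\item The datum depends on $T$ and on the potential. We do not obtain one solution that works for all $T$, and we claim nothing about typical data. The bound $T^{0+}$ in Conjecture \ref{conj} remains open.
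\end{itemize}
\end{rem}

The solution consists of two long chains of excited eigenmodes and a chaotic triple of modes, which pumps the mass of one chain into the other. Let $n\asymp\ln T$. In time $T$, modes can exchange mass directly only over distances $O(n)$. The proof has three main ingredients.
\begin{itemize}
\item[(1)] We select modes at spacing $n$ that satisfy an overlapping sequence of multi-wave resonances, with an accuracy equal to a high negative power of $n$. When these resonances are phase locked, a chain of length $n^A$ acts as one oscillator. It fills or empties as its frequency is varied, as in autoresonance \cite{FF01}. Sequences of resonances are also the basis of \cite{CKSTT}, where they are exact and are used one at a time.
\item[(2)] The normal form coefficients of these resonances are exponentially small in $n$, and we need lower bounds for them at all amplitudes. We arrange that each resonance carries exactly one quantum across each bond. Its coefficient is then, to leading order, a product of transmission factors.
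\item[(3)] The chaotic triple has a horseshoe. We choose its symbols by feedback, so that the first mode of each chain follows a prescribed phase. The role of the triple comes from \cite{Bas11}. Switching between orbits of a horseshoe to produce a drift appears in \cite{GT08}.
\end{itemize}

The paper is organized as follows. The chains, the triple and the non-resonant conditions are introduced in \S2. The Birkhoff normal form and its leading coefficients are analyzed in \S3. The probability estimates are in \S4, and Theorem \ref{main} is proved in \S5.

\section{Structure of the resonant Hamiltonian}

From now on $\epsilon=\epsilon_1$ and $M=\epsilon_2$. Multiplying $q$ by $\sqrt M$, we look for solutions of mass $M$ of
\[
\ii\dot q=\frac{\partial H}{\partial\bar q},\qquad H=\langle q,H_0q\rangle+\frac12\sum_j|q_j|^4 .
\]
We write $H_J$ for the restriction of $H_0$ to $J$, and $G_J(E)=(H_J-E)^{-1}$.

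Let $\gamma$ be the minimum of the Lyapunov exponent $\gamma(E)$, attained at $E_*$. By the Thouless formula and Wegner's bound, $\gamma(E)-\ln(1/\epsilon)$ tends locally uniformly to $\int_0^1\ln|E-v|\,dv$ as $\epsilon\to0$. We may therefore assume $E_*\in[0.4,0.6]$ and $\gamma\ge0.99\ln(1/\epsilon)$.

Set $A'=10^4(A+C_0B)$, fix an even integer $b\ge5A'$, and put $m=b-1$, $d=2b+2$. Define
\begin{gather*}
L=1000d^2n,\qquad\tau=e^{-\gamma L},\qquad\ell=[n^{1/1000}],\qquad\eta=n^{-1/10},\\
\mu_-=n^{-5000B},\qquad\mu_+=n^{-A'},
\end{gather*}
where $n$ is the largest integer with $\tau^{-13/4}\le T$. Thus $n\le\ln T\le Cn$. One more parameter $\rho\asymp n^{-1000B}$ is chosen in \S4.

We fix $\beta>0$ small in terms of $\epsilon,A,B$, and then take $n$ large. The notation $X\lesssim Y$, or $X=O_*(Y)$, means $|X|\le e^{C\beta n}Y$ with $C$ independent of $\beta$ and $n$. It absorbs all powers of $n$.

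\subsection{Linear estimates}
Almost surely $H_0$ has a real orthonormal eigenbasis $\psi_\alpha$, with eigenvalues $\omega_\alpha$ and centers $x_\alpha$, such that
\begin{equation}\label{sule}
|\psi_\alpha(j)|\le C'e^{C'\ln^{22}(2+|x_\alpha|)}e^{-(\gamma-\beta)|j-x_\alpha|},
\end{equation}
where $C'$ depends on $\beta$ and on the potential \cite[Theorem 6.2]{BDF19}. It follows that an interval $J\subset[-n^{2A'},n^{2A'}]$ contains at most $C(|J|+\ln^{24}n)$ centers.

Also, almost surely for large $n$, the transfer matrices across such intervals satisfy
\begin{equation}\label{transfer}
\|\mathsf T_J(\omega)\|\lesssim e^{\gamma|J|}\qquad\text{for }|J|\le10L,\quad|\omega-E_*|\le\ell^{-7}.
\end{equation}
To see this, cut $J$ into blocks of a large fixed length and apply Hoeffding's inequality to the suprema over $\omega$ of the logarithms of their norms.

Call a site $x$ \emph{good} if, for both $J=x\pm[1,\ell]$ and all $1\le i,j\le\ell$,
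\[
|G_J(E_*;x\pm i,x\pm j)|\le\epsilon^{-1/10}\min(i,j)^4\epsilon^{0.9|i-j|}.
\]
This event does not involve $v_x$. Its probability is at least $1/2$, by the bound $\mathbb E|G_J(E;i,j)|^{1/2}\le C(C\sqrt\epsilon)^{|i-j|}$ of \cite{AM93}, where $C$ is absolute. By a Neumann series, the estimate persists with a factor $2$ under diagonal perturbations of size $2\ell^{-7}$. So if $(H_0+W-\omega)f=0$ on $J$, with $|W|,|\omega-E_*|\le\ell^{-7}$, then
\begin{equation}\label{good}
|f(x\pm i)|\le2\epsilon^{0.9i}|f(x)|+\ell^5\epsilon^{0.9(\ell-i)}|f(x\pm(\ell+1))|,\qquad1\le i\le\ell.
\end{equation}

The \emph{quasimode} $\tilde\psi_{x,\omega}$ equals $1$ at $x$, solves $H_0f=\omega f$ on $x\pm[1,\ell]$, and vanishes elsewhere. It solves the equation at $x$ for exactly one value $v_x=\mathsf v_x(\omega)$. With an absolute $C$,
\begin{equation}\label{quasi}
\|\tilde\psi_{x,\omega}-\delta_x\|+\|\partial_\omega\tilde\psi_{x,\omega}\|\le C\sqrt\epsilon,\qquad\mathsf v_x'=\|\tilde\psi_{x,\omega}\|^2\in[1,1.1].
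\end{equation}

\subsection{The chains}
The set $\cS$ of \emph{occupied} sites consists of a \emph{trimer} $s_1<s_2<s_3$ with $s_3-s_1=O(\ln n)$, two \emph{ports} $o_-=s_1-2L$ and $o_+=s_3+2L$, and a \emph{chain} beyond each port. The trimer and the ports are the five \emph{central} sites. We describe the right chain, with $o=o_+$ and $\mu=\mu_+$. The left one is its mirror image, with $\mu=\mu_-$.

Starting at $o$, there come a gap of length $L$, then $(d-1)m$ \emph{auxiliary} sites at spacing $n$, then a gap of length $2L$, and then sites $y_1,\dots,y_{b(R+d)}$ at spacing $n$. Here $R=[M/(b\mu)]$. The last auxiliary site is called $y_0$. Each chain site may lie anywhere within $n^{0.99}$ of its nominal position. We call this range its \emph{slot}.

The \emph{flow} of $k\in\Z^{\cS}$ with $\sum k_a=0$ is $\Phi_k(x)=\sum_{a>x}k_a$. It determines $k$. The \emph{hull} of $k$ is the smallest interval containing its support, and its \emph{length} is
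\begin{equation}\label{length}
\Delta(k)=\int_{\rm hull}\langle\Phi_k(x)\rangle\,dx,\qquad\langle0\rangle=2,\quad\langle\Phi\rangle=|\Phi|\text{ for }\Phi\ne0.
\end{equation}
The interval $[s_1,s_3]$ is always omitted from this integral.

For $1-d\le r\le R$ we define the \emph{link} $u_r\in\Z^\cS$ by its flow. It starts at $o$ if $r\le0$ and at $y_{br}$ if $r\ge1$, and it ends at $y_{b(r+d)}$. In between, its flow is $-1$ on the gaps where the index $r$ is \emph{marked} and $+1$ on the others. The marks are as follows.
\begin{itemize}
\item On the first gap, $1-d$ is marked.
\item The auxiliary sites form consecutive blocks $\mathcal B_{1-d},\dots,\mathcal B_{-1}$ of $m$ sites. At each site of $\mathcal B_r$ the mark passes from $r$ to $r+1$ or back. Since $m$ is odd, it leaves the block on $r+1$.
\item Between $y_{bi+j}$ and $y_{bi+j+1}$, where $0\le j<b$, the index $i-j$ is marked.
\end{itemize}

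Let $f_r$ be the restriction of $\sum_{r'\le r}u_{r'}$ to the chain. For $r\ge0$ put $\mathcal B_r=\{y_{b(r+j)+j}:1\le j\le m\}$. Reading off the flows gives:
\begin{itemize}
\item on an auxiliary block $\mathcal B_r$, only $f_r$ is nonzero, and it equals $\pm2$;
\item at $y_{bi+j}$ with $1\le j<b$, only $f_{i-j}$ is nonzero, and it equals $2$;
\item at $y_{bi}$, $f_r$ equals $1$ for $i-d\le r<i-b$, equals $-1$ for $i-b\le r<i$, and vanishes otherwise.
\end{itemize}
Hence the entries of $f_r$ add up to $2b$ if $r\ge0$, and $\frac12\sum_rf_r=\one$ except at boundedly many sites.

The \emph{resonant module} $\Lambda$ is generated by the links of both chains and by the differences $e_a-e_{a'}$ of central sites. Suppose an integer vector has zero sum and its restriction to each chain is a real combination of the $f_r$. Then it belongs to $\Lambda$, because $u_r$ equals $1$ at its last site and all earlier links vanish there.

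\begin{lem}\label{links}
Let $k=\sum c_ru_r\ne0$ be an integer combination, and assume that $\pm k$ is not a link. Then:
\begin{itemize}
\item[(i)] $\Delta(k)\ge\Delta(u_r)+n/2$ whenever $c_r\ne0$;
\item[(ii)] no link $u$ satisfies $\Phi_k=\pm\Phi_u$ on the whole hull of $k$.
\end{itemize}
\end{lem}

\begin{proof}
The hull ends where the last link with $c_r\ne0$ ends. If $c_r=0$ for all $r\le0$, it starts where the first such link starts. Then either it contains two different links with $r\ge1$, or $|\Phi_k|\ge2$ on it. Both claims follow.

Otherwise let $S=\sum_{r\le0}c_r$. Between $o$ and $y_1$ the flow takes exactly the values $S-2c_r$, $r\le0$. These do not all vanish, so the hull contains $(y_0,y_1)$. If $S$ is even, this gap has even flow and contributes at least $3.9L$, while every link is shorter than $3.002L$.

If $S$ is odd, the hull starts at $o$, and both claims follow if some gap has $|\Phi_k|\ge3$. In the remaining case $c_r\in\{(S\pm1)/2\}$ for all $r\le0$. This forces $|S|=1$, so exactly one of these $c_r$ is nonzero, and it equals $\pm1$. Then $c_r\neq0$ for some $r\ge1$, and the hull is longer than any link by at least $n$.
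\end{proof}

\begin{lem}\label{slope}
There are a constant $C_1$ and a set $\mathcal X$ of boundedly many chain sites with the following property. Let $|\chi_a-\chi_0|\le\beta$ with $\chi_0\in[0.9,1]$, and let $g\in\operatorname{span}\{f_r\}$ solve $f_r\cdot(\chi g-\one)=0$ for all $r$, where $(\chi g)_a=\chi_ag_a$. Then $|g_a|\le C_1$ for all $a$, and $g_a\ge1/2$ for $a\notin\mathcal X$.
\end{lem}

\begin{proof}
The matrix $(f_r\cdot\chi f_{r'})$ is banded and bounded, and it is at least the identity because of the blocks. A Neumann series shows that its inverse decays exponentially off the diagonal, so the inverse is bounded on $\ell^\infty$. Hence $\|g-\Pi\one/\chi_0\|_\infty\le C\beta$, where $\Pi$ is the orthogonal projection onto $\operatorname{span}\{f_r\}$. Finally, $\|\Pi\one-\one\|_2\le\|\frac12\sum f_r-\one\|_2\le C$. Take $\mathcal X=\{|\Pi\one-\one|>1/10\}$.
\end{proof}

The actions of an empty chain will be close to
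\[
I^0_a=(4C_1+1)\mu\quad\text{on }\mathcal X\cup\{o\},\qquad I_a^0=\mu^{3/2}\quad\text{elsewhere}.
\]

\subsection{The trimer}
On $\mathbb C^3$ consider
\[
\mathsf h(\zeta)=\sum_{i=1}^3\Big(\mathsf e_i|\zeta_i|^2+\frac{\chi_i}2|\zeta_i|^4\Big)+2\operatorname{Re}(\bar\zeta_1\zeta_2+\varsigma\bar\zeta_2\zeta_3).
\]
We call $\mathsf h$ \emph{chaotic} if its quadratic part is nondegenerate and the following hold.
\begin{itemize}
\item Modulo phase rotations, some level of mass and energy contains a hyperbolic periodic orbit $\zeta^P$ with a transverse homoclinic orbit $\zeta^h$.
\item $\zeta^P(t+T_P)=e^{\ii\alpha_0}\zeta^P(t)$, where $T_P$ is the period and $\alpha_0/2\pi$ is irrational.
\item The vector $V=\lim_{\varepsilon\downarrow0}\int e^{-\varepsilon|t|}\zeta^h(t)\,dt$ satisfies $V_1V_3\ne0$.
\end{itemize}

\begin{lem}\label{trimer}
There is $\varsigma_0>0$ such that, for all $\chi_i\in[0.9,1]$ and $0<\varsigma\le\varsigma_0$, some choice of $\mathsf e$ makes $\mathsf h$ chaotic.
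\end{lem}

\begin{proof}
We use Melnikov's method \cite{HM82}; see \cite{HGJ95} for its use on the trimer. Let $\varsigma=\mathsf e_1=\mathsf e_2=0$. At a large mass $M_0$ of the first two sites, their reduced Hamiltonian is
\[
\tfrac12\chi_1I^2+\tfrac12\chi_2(M_0-I)^2+2\sqrt{I(M_0-I)}\cos\phi.
\]
This is a perturbed pendulum, so it has a saddle with a homoclinic loop. Work in the frame rotating with the saddle, and let $\zeta_3=e^{-\ii(\nu t+\phi_0)}$. The frequency $\nu$ is set by $\mathsf e_3$. The Melnikov function is a multiple of $\operatorname{Re}\int\dot\zeta_2(t)e^{\ii(\nu t+\phi_0)}dt$. On the loop, $\dot\zeta_2$ decays exponentially and is not identically zero. Hence the Melnikov function has simple zeros for some $\nu\ne0$. This gives $\zeta^P$ and $\zeta^h$ for $0<\varsigma\le\varsigma_0$, uniformly in $\chi$ by compactness.

Adding a number $e$ to all $\mathsf e_i$ multiplies solutions by $e^{-\ii et}$. As a function of $e$, the vector $V$ is the Fourier transform of $\zeta^h$. It is meromorphic near the real axis, with poles in an arithmetic progression. If $V_1\equiv0$, the bounded function $\zeta_1^h$ has its spectrum in that progression, so $\zeta_1^h(t+T_P)=e^{\ii\alpha_0}\zeta_1^h(t)$. The equations of motion then give the same identity for $\zeta_2^h$ and $\zeta_3^h$, which is impossible for a homoclinic orbit. The same argument applies to $V_3$. So all but countably many $e$ work.
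\end{proof}

Chaoticity is used only through Lemma \ref{steer} and the nondegeneracy of the quadratic part. Both persist under small changes of the coefficients. We cover the compact set
\[
\chi\in[0.9,1]^3,\qquad\varsigma\in[\epsilon\varsigma_0/4,\varsigma_0]
\]
by finitely many such neighborhoods. This defines a function $\mathsf e(\chi,\varsigma)$ with finitely many values, for which all constants below are uniform.

\subsection{The non-resonant conditions}
Occupied modes are labelled by their sites, which also serve as their centers. All other eigenmodes form the \emph{bath}.

\begin{defn}\label{adm}
The set $\cS$ is \emph{admissible} if the following hold for some $E\in[E_*,E_*+\eta]$.
\begin{itemize}
\item[(N1)] Each port and chain site $a$ is good. It carries an eigenfunction $\psi_a$ within $e^{-c\ell}$ of the normalized $\tilde\psi_{a,\omega_a}$, and $|\omega_a-E_*|\le3\eta$. On the chains, $\chi_a:=\|\psi_a\|_4^4$ is within $\beta$ of a number $\chi_0\in[0.9,1]$.
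\item[(N2)] $\omega_{o_-}-E\in[0,\rho^3]$ and $\omega_{o_+}-E\in[2\rho^3,3\rho^3]$. On each chain, with $\Omega=\omega_o+\chi_oI_o^0$,
\[
f_r\cdot(\omega+\chi I^0-\Omega\one)=O(\mu_+^2)\quad\text{for all }r.
\]
\item[(N3)] The span of three eigenfunctions has a real orthonormal basis $\psi_{s_i}$ with $\psi_{s_i}(s_i)\ge1/2$ and $\psi_{s_i}(s_{i'})=O(1/n)$ for $i\ne i'$. For $q=\sqrt\rho\sum\zeta_i\psi_{s_i}$, the coefficients of $\rho^{-2}(H-E\|q\|^2)$ are within $O(1/n)$ of those of one of the trimers just fixed.
\item[(N4)] Count the trimer as one site of frequency $E$. Let $k\notin\Lambda$ have entries bounded by $10^7d^2$ and sum $\nu\in\{0,1,2\}$. Let $\alpha_1,\dots,\alpha_\nu$ be bath modes. If their centers and the support of $k$ lie in an interval of length $2000L$, then
\[
|k\cdot\omega-\omega_{\alpha_1}-\dots-\omega_{\alpha_\nu}|\ge n^{-20}.
\]
\item[(N5)] $\|G_J(E)\|\le n^4$ for each interval $J$ strictly between the trimer and a port.
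\end{itemize}
\end{defn}

\begin{lem}\label{exist}
Almost surely, for all large $n$ and all $M\in[n^{-2B},B]$, there is an admissible set whose left chain and central sites lie in $|j|\le\frac12n^{C_0B}$.
\end{lem}

The proof is given in \S4. In \S3 and \S5 we fix such a set.

\section{Analysis and estimates of the normal form}

\subsection{The Birkhoff normal form theorem}
Write $q=\sum z_\alpha\psi_\alpha$. From Theorem \ref{bnf} on, $z$ denotes the occupied coordinates and $w$ the bath coordinates. All Hamiltonians are gauge invariant. A monomial $z^p\bar z^{p'}$ has \emph{index} $p-p'$. Its length is given by \eqref{length}, where the hull is that of the centers of all variables occurring in it. Length is subadditive for products of monomials whose hulls meet, and hence under Poisson brackets.

We use a weighted $\ell^1$ norm, in the spirit of \cite{BFG88,CSZ21}. The \emph{cost} $\mathsf c$ of a monomial is defined like its length, with $dx$ replaced by $(\gamma-5\beta)1_{\{\dist(x,\cS)>2\sqrt\ell\}}dx$. It is also subadditive. Put
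\begin{gather*}
\varpi(j)=\exp\Big(-\frac{\min(\dist(j,\cS),\sqrt\ell)}{\ln^{30}n}\Big),\qquad\varpi_\alpha=\varpi(x_\alpha),\\
\|F\|_r=\sup_\alpha\sum_{p,p'}(p_\alpha+p'_\alpha)|F_{pp'}|\,r^{|p+p'|-2}\varpi^{p+p'}\varpi_\alpha^{-2}e^{\mathsf c(p,p')}.
\end{gather*}
For homogeneous $F$ and $F'$, summing first over the contracted variable gives $\|\{F,F'\}\|_r\le(\deg F+\deg F')\|F\|_r\|F'\|_r$. Therefore, in general,
\begin{equation}\label{pb}
\|\{F,F'\}\|_{(1-\sigma)r}\le C\sigma^{-1}\|F\|_r\|F'\|_r,\qquad0<\sigma\le1/2.
\end{equation}
Let $\varrho=\sqrt{n\rho}$, and let $\mathcal D$ be the complexification of $\{|z_a|\le\varrho/2,\ \|w\|\le\tau^{30}\}$.

\begin{thm}[Birkhoff normal form]\label{bnf}
There is an analytic symplectic map $\Gamma$ on $\mathcal D$, preserving the mass and commuting with complex conjugation, such that
\[
H\circ\Gamma=Z(z)+\langle w,\mathcal A(z)w\rangle+\mathcal R,\qquad\|\mathcal A\|\lesssim1,\quad|\mathcal R|\le\tau^{88}.
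\]
Here $\mathcal A$ is Hermitian, and $Z$ has real coefficients and indices in $\Lambda$. In the norm $\|\cdot\|_\varrho$, the function $Z$ is within $n^{50}\rho^2$ of the part of $H|_{w=0}$ with indices in $\Lambda$. The functions $Q_j(z)=q_j\circ\Gamma(z,0)$ satisfy
\begin{equation}\label{Q}
\sum_{p,p'}|Q_{j,pp'}|\varrho^{|p+p'|-1}e^{\mathsf c}\le n,
\end{equation}
and the same sum for $Q_j-\sum z_a\psi_a(j)$ is at most $n^{50}\rho$. The cost and length of a monomial of $Q_j$ are those of its product with a conjugate variable placed at $j$.
\end{thm}

\begin{proof}
We transform only the modes with $|x_\alpha|\le n^{2A'}$. On these, write $H=D+P$, where $D=\sum\omega_\alpha|z_\alpha|^2$ and the trimer modes are given the frequency $E$. Then $P$ is the quartic term plus a quadratic form of size $O(\rho)$ in the trimer variables.

We claim that $\|P\|_{2\varrho}\le n^2\rho$. A monomial of $|q_j|^4$ costs at most the sum of the costs of the four segments joining $j$ to the centers. By \eqref{sule}, a segment longer than $\ln^{24}n$ pays for its cost and for the variation of $\varpi$, with a summable factor to spare. Shorter segments cost nothing if $\dist(j,\cS)\le\sqrt\ell$. For other $j$ they lose at most $e^{C\ln^{24}n}$, which the factor $\varpi(j)^2$ absorbs. This proves the claim.

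Call a monomial \emph{removable} if its cost is at most $200\gamma L$ and it has
\begin{itemize}
\item no bath factor and an index outside $\Lambda$, or
\item exactly one bath factor, or
\item exactly two bath factors, both conjugated or both not.
\end{itemize}
By (N4), its divisor is at least $n^{-20}$. Start with $P_0=P$. At step $i$, let $R_i$ be the removable part of $P_i$, and solve $\{D,F_i\}+R_i=0$. Then $\|F_i\|\le n^{20}\|R_i\|$. Apply the time-one map of $F_i$ and reduce the radius by $\varrho/n^2$. The Lie series and \eqref{pb} give
\[
\|P_{i+1}-(P_i-R_i)\|\le Cn^2\|F_i\|\|P_i\|\le n^{25}\rho\|R_i\|.
\]
After $n^2$ steps the removable part is $O(e^{-n^2})$. The same estimates, applied to $q_j$ times an extra variable of weight $\varpi(j)$, give \eqref{Q} and the bound following it.

We put into $\mathcal R$ the last removable part, the monomials of the three kinds above whose cost is too large, and the monomials with at least three bath factors. On $\mathcal D$ these are $O(\tau^{89})$. We also include the terms containing untransformed modes. They are $O(\tau^{100})$, since $q$ has $\ell^2$ norm $O(\tau^{29})$ on $|j|>\frac12n^{2A'}$ and those modes are negligible elsewhere.
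\end{proof}

We use two consequences throughout. First, for $X\le100L$, the monomials of length at least $X$ contribute $O_*(e^{-\gamma X})$ to $Z$, to $Q_j$ and to their derivatives. Second, along the flow of $Z$,
\begin{equation}\label{inv}
\ii\dot Q=H_0Q+|Q|^2Q+O(\tau^{50})\quad\text{in }\ell^2.
\end{equation}
Consequently, for any $j_*$,
\begin{equation}\label{current}
\cM:=\sum_{j>j_*}|Q_j|^2\quad\text{satisfies}\quad\dot\cM=2\epsilon\im(\bar Q_{j_*+1}Q_{j_*})+O(\tau^{49}).
\end{equation}

\subsection{The coefficient of a link}
Put $z_a=\sqrt{I_a}e^{-\ii\theta_a}$ on the ports and chains. Set to zero all variables except those of one chain and its port. Then $Z$ becomes
\[
Z^c=h(I)+\sum_{k\ne0}\kappa_k(I)e^{\ii k\cdot\theta},\qquad\kappa_k=\kappa_{-k}\in\mathbb R,
\]
where $k$ runs over the integer combinations of links. The iteration does not change the coefficients of $I_a$ and $I_a^2$. So for $|I|_\infty\le C\mu$,
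\[
\partial_ah=\omega_a+\chi_aI_a+O(n^{100}|I_a|^2)+O(e^{-n}).
\]

Let $I^h(\lambda)$ be the critical point of $h-(\Omega+\lambda)\sum I_a$ on $I^0+\operatorname{span}\{e_o,f_r\}$. By (N2), the proof of Lemma \ref{slope} and the contraction principle, it exists and is analytic for $|\lambda|\le100\mu$. Moreover
\begin{equation}\label{path}
I^h(\lambda)=I^0+\lambda g+O(n^{101}\mu^2),\qquad g_o=1/\chi_o.
\end{equation}
For $0\le\lambda\le4\mu$, all its entries are at least $\mu^{3/2}/2$, and $u_r\cdot\nabla h=0$ for all $r$.

\begin{prop}\label{product}
For each link $u$ there is a number $c_u$, independent of $\lambda$, such that $e^{-\gamma\Delta(u)}\lesssim c_u$ and
\[
C^{-1}c_u\le|\kappa_u(I)|\prod_aI_a^{-|u_a|/2}\le Cc_u\qquad\text{for }I=I^h(\lambda),\ 0\le\lambda\le4\mu.
\]
\end{prop}

\begin{proof}
Let $p_0<\dots<p_l$ be all the occupied sites in the hull of $u$. Let $K_i$ be the restriction of $\pm u$ to $\{p_0,\dots,p_i\}$, with the sign that makes its sum equal to $1$. Then $K_0=e_{p_0}$. For $0<i<l$ we have $K_i=K_{i-1}$ if $u_{p_i}=0$, and $K_i=2e_{p_i}-K_{i-1}$ if $u_{p_i}=\pm2$.

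Expand $Q_j=\sum_KQ_K(j)e^{-\ii K\cdot\theta}$; the coefficients are real. Put
\[
\omega_K=K\cdot\nabla h,\qquad\sigma_K=(H_0-\omega_K)Q_K,\qquad\cW(j)=e^{-\gamma|j-p_0|},
\]
and let $\mathcal C_i=\{|j-p_i|\le n/10\}$. We follow the wave $Q_{K_i}$ from one cell $\mathcal C_i$ to the next. Errors of order $\tau^{40}$ are omitted.

\smallskip\noindent\emph{Step 1. Green's functions.}
Let $K$ be $K_{i-1}$ or $2e_{p_i}-K_{i-1}$, and let $G=G_\Z(\omega_K+\ii\tau^{100})$. By (N4), each eigenvalue centered within $900L$ of the link is at distance at least $n^{-20}/2$ from $\omega_K$, unless it belongs to an occupied $a$ with $K-e_a\in\Lambda$. In that case the distance is still at least $n^{-C}$. Indeed, $\omega_K=\partial_ah$ if $a$ is in this chain or is its port, and otherwise $\omega_K=\partial_oh$ and (N2), (N3) apply. By Lemma \ref{links}(ii), the exception does not occur for $a=p_i$ with $0<i<l$. Expanding in eigenfunctions, we get for $j$ near the link
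\[
|G(j,j')|\le n^C,\qquad G(j,j')\lesssim e^{-\gamma|j-j'|}+\tau^{100},
\]
and $\|1_{\mathcal C_i}G1_{\mathcal C_i}\|\le n^{21}$ for $0<i<l$.

For $p$ among the $p_i$, let $\varphi_p^\pm$ be the Weyl solutions decaying at $\pm\infty$ with $\varphi_p^\pm(p)=1$. By \eqref{good}, \eqref{quasi} and the equation at $p$,
\begin{equation}\label{diag}
|G(p,p)|\asymp|\omega_K-\omega_p|^{-1}\ge1.
\end{equation}
On its decaying side, at distance $t$ from $p$, each Weyl solution is at most $3\epsilon^{0.9t}$ for $t\le\ell/3$ and at most $n^C$ beyond. On the other side it is at most $\epsilon^{-t}$, by the equation, and it is $O_*(e^{\gamma t})$, by \eqref{transfer}.

Let $J=(p,p')$ be a gap between consecutive sites $p_i$. By \eqref{good}, an eigenfunction of $H_J$ with eigenvalue within $\ell^{-7}$ of $E_*$ is $O(e^{-c\ell})$ near both ends. It is therefore an approximate eigenfunction of $H_0$, almost orthogonal to the occupied modes. So (N4) gives $\|G_J(\omega_K)\|\le n^{21}$. Define
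\[
\mathsf t_J=\epsilon^2G_J(\omega_K;p+1,p'-1)=\pm\frac{\epsilon^{|J|+1}}{\det(H_J-\omega_K)}.
\]
By \eqref{transfer}, $e^{-\gamma|J|}\lesssim|\mathsf t_J|$. As $\lambda$ varies, $\omega_K$ moves by $O(\mu)$, so $\mathsf t_J$ changes by a factor $1+o(1)$. The equation at $p'$ gives
\begin{equation}\label{gap}
\varphi_p^+(p')=\mathsf t_JG(p',p')(1+o(1)).
\end{equation}
The Wronskian of $\varphi_p^+$ and $\varphi_{p'}^-$ is $\pm\epsilon^{-1}\mathsf t_J(1+o(1))$.

\smallskip\noindent\emph{Step 2. The sources.}
Let $\phi_pe^{-\ii\theta_p}$ be the part of $Q$ that depends only on $z_p$. By Theorem \ref{bnf}, \eqref{inv} and \eqref{good}, we have $\phi_p(p)\asymp\sqrt{I_p}$ and $|\phi_p(j)|\le3\epsilon^{0.9|j-p|}\phi_p(p)$ in the cell of $p$.

We always have $\sigma_K(j)\lesssim e^{-\gamma\Delta(K-e_j)}$. By \eqref{inv}, $\sigma_K$ consists of cubic terms and of brackets of $Q_j$ with monomials of $Z$ of nonzero index $k$.

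In a cubic term, one factor contains $z_{p_0}$ or its conjugate, and each of the other two has length at least $\dist(j,\cS)$. Between the cells, these terms are thus $O_*(\cW(j)e^{-\gamma n/5})$. In $\mathcal C_i$ they are $O_*(\cW(j)e^{-\gamma n/2})$, unless the other two factors depend only on $z_{p_i}$.

Now consider a bracket, with $K$ as in Step 1 and $p_0\le j\le p_i+n/10$. Its total length exceeds $j-p_0$ by at least $n/2$, unless $\Phi_k=\pm\Phi_u$ on the hull of $k$. In that case $k=\pm u$ by Lemma \ref{links}(ii), and the excess is at least $2(p_l-j)$.

It follows that the sources of $K_{i-1}$ between $\mathcal C_{i-1}$ and $\mathcal C_i$ are $O_*(\cW e^{-\gamma n/5})$. For $0<i<l$, with $K=K_{i-1}$ and $K'=2e_{p_i}-K$, we also have on $\mathcal C_i$
\begin{equation}\label{bog}
\binom{\sigma_K}{\sigma_{K'}}=-\cV\binom{Q_K}{Q_{K'}}+O_*(\cW e^{-\gamma n/2}),\qquad\cV=\phi_{p_i}^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
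\end{equation}

\smallskip\noindent\emph{Step 3. Crossing a cell.}
To the right of $\mathcal C_i$, the field produced by the sources $\sigma_{K_i}(j)$ with $j\le\max\mathcal C_i$ has the form $a_i\varphi^+_{p_i}$. In $\mathcal C_0$ the source is $-\phi_{p_0}^3$, up to a negligible error. Since $\omega_{K_0}-\omega_{p_0}\asymp I_{p_0}$, formula \eqref{diag} gives $|a_0|\asymp\sqrt{I_{p_0}}$.

Let $0<i<l$, $p=p_i$ and $\tilde a=a_{i-1}\varphi^+_{p_{i-1}}(p)$. Write $F=(Q_K,Q_{K'})$, and let $\mathcal G$ be the diagonal matrix of the two Green's functions, restricted to $\mathcal C_i$. On this cell,
\[
F=(\tilde a\varphi_p^+,0)-\mathcal G\cV F+O_*\big(\cW(p)e^{-\gamma n/5}e^{\gamma|j-p|}\big).
\]
The error includes the sources to the right of $\mathcal C_i$, which are $O_*(\cW)$, and the sources of $K'$ at sites $j'$ to its left, which are $O_*(\cW(p)e^{-\gamma(p-j')})$.

Step 1 and the decay of $\phi_p$ give $\|\cV\varphi_p^\pm\|\le CI_p$ and $\|\mathcal G\cV\|\le n^{22}I_p$. For either choice of the two frequencies they also give
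\[
\sum_{j\in\mathcal C_i}\phi_p(j)^2\varphi_p^-(j)\varphi_p^+(j)=\phi_p(p)^2(1+O(\epsilon)),
\]
with an absolute constant. The outgoing amplitudes are $(\tilde a,0)-\mathcal G(p,p)\sum\varphi_p^-\cV F$. Solving for $\cV F$ by a Neumann series, we find, up to $O_*(\cW(p)e^{-\gamma n/5})$,
\[
a_i=\begin{cases}\tilde a\,(1+o(1)),&u_p=0,\\-\tilde a\,G(\omega_{K'};p,p)\,\phi_p(p)^2(1+O(\epsilon)),&u_p=\pm2.\end{cases}
\]
By \eqref{diag}, \eqref{gap} and induction, $\cW(p_i)\lesssim|a_i|$. So the errors are negligible when $\beta$ is small.

\smallskip\noindent\emph{Step 4. The last gap.}
Take $j_*$ in the middle of $(p_{l-1},p_l)$, and compare the Fourier coefficients of index $u$ in \eqref{current}. Since $\sum|Q_j|^2=\sum I_a$, the angular average of $\cM$ is $\sum_{a>j_*}I_a+O_*(e^{-\gamma n})$. Also $u\cdot\nabla h=0$. By Lemma \ref{links}(ii), all other brackets have length at least $\Delta(u)+n/3$. Up to terms of that length, the left side is therefore $\pm\ii\kappa_u$, and the right side is $\pm\ii\epsilon$ times the Wronskian of $Q_{K_{l-1}}$ and $Q_{e_{p_l}}$.

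These two functions have the same frequency. Near $j_*$, up to negligible errors, the first equals $a_{l-1}\varphi^+_{p_{l-1}}$. The second equals $a'\varphi^-_{p_l}$ with $|a'|\asymp\sqrt{I_{p_l}}$, by the argument used for $a_0$. Hence $|\kappa_u|$ is comparable to $\prod I_a^{|u_a|/2}$ times the product of all the $|\mathsf t_J|$ and of boundedly many factors $|G(p_i,p_i)|$ with $0<i<l$. Each of the latter is at least a constant and varies with $\lambda$ only by a bounded factor.
\end{proof}

\subsection{The coupling between the trimer and a port}

\begin{prop}\label{port}
Let $(o,s)=(o_-,s_1)$ or $(o_+,s_3)$. There are a real number $U$ with $\tau^2\lesssim|U|\lesssim\tau^2$ and an analytic function $\cM_1(z)\lesssim\tau^2$ such that, along the flow of $Z$,
\[
\frac d{dt}(I_o+\cM_1)=U\im\big[\bar z_o\big(z_s+O(\sqrt\rho/n)\big)\big]+O_*(\tau^3).
\]
This holds when the trimer actions are $O(\rho)$, the others are $O(\mu_-)$, and $I_o\ge\mu_+^2$.
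\end{prop}

\begin{proof}
Take $j_*$ in the middle of the gap $J$ between $s$ and $o$, say on the right. Set to zero all variables except $z_o$ and those of the trimer. Let the subscript $0$ denote the average over $\theta_o$, and the subscript $1$ the sum of the harmonics $\pm1$. Then $Z_1$, $\cM_1$ and $\cM_0-I_o$ are $O_*(\tau^2)$. By \eqref{current}, up to $O_*(\tau^3)$, the sum $\{I_o,Z_1\}+\{\cM_1,Z_0\}$ equals the cross term in the current between two fields. One is $\phi_oe^{-\ii\theta_o}$. The other is the part $Q^{\rm tr}$ of $Q$ that depends only on the trimer. All terms omitted from $\frac d{dt}(I_o+\cM_1)$ are also $O_*(\tau^3)$.

The product structure of $G=G_J(E)$ and (N5) give
\begin{equation}\label{3G}
\sum_{j'}|G(j,j')G(j',j'')|\le n^{10}|G(j,j'')|.
\end{equation}
Indeed, the ratio of a summand to $|G(j,j'')|$ is $|G(j',j')|$ if $j'$ lies between $j$ and $j''$. Otherwise it is $\epsilon$ times a product of an entry of $G$ and an entry of the Green's function of a subinterval.

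Along an orbit of the trimer alone, $f=e^{\ii Et}Q^{\rm tr}$ is analytic and $O(n\sqrt\rho)$ on a time disc of radius $c/\rho$. On $J$ it satisfies
\[
(H_J-E)f=(\ii\partial_t-|f|^2)f-\epsilon f(s)\delta_{s+1}+O_*(\tau^2).
\]
Iterate this identity $n^2$ times, using \eqref{3G} and Cauchy's estimate on shrinking discs. The result is
\[
Q^{\rm tr}_j=-\epsilon G(j,s+1)\big(Q^{\rm tr}_s+O(n^{15}\rho^{3/2})\big)+O_*(\tau^2).
\]
In the same way, $\phi_o(j)=-\epsilon G(j,o-1)\phi_o(o)(1+O(n^{15}\rho))+O_*(\tau^2)$.

Both fields are $O_*(\tau)$ near $j_*$. The profiles $\epsilon G(\cdot,s+1)$ and $\epsilon G(\cdot,o-1)$ have Wronskian $\pm\mathsf t/\epsilon$, where $\mathsf t=\epsilon^2G(s+1,o-1)$. Their products at $j_*$ and $j_*+1$ are at most $n^5|\mathsf t|$. This gives the formula with $U=\pm2\mathsf t\,\psi_s(s)\psi_o(o)$. The lower bound on $|U|$ follows from \eqref{transfer}, and the upper bound from the size of the two fields.
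\end{proof}

\section{Estimate on the probability}

We first record a consequence of \eqref{sule}. Let $g_1,\dots,g_p$, $p\le5$, be orthonormal and supported at distance at least $2\ell$ from the ends of an interval $J$. Suppose $\|(H_0-E')g_i\|\le\varepsilon$, where $e^{-c\ell}\le\varepsilon\le n^{-100}$. Suppose also that the compression of $H_J$ to the orthogonal complement of the $g_i$ has no eigenvalue within $n^{-20}$ of $E'$. Consider the eigenfunctions of $H_0$ centered in $J$ at distance at least $\ell$ from its ends. Then:
\begin{itemize}
\item[($*$)] Exactly $p$ of them have eigenvalues within $n^{-20}/2$ of $E'$. Their span is $n^{21}\varepsilon$-close to the span of the $g_i$. The eigenvalues of the others are $n^{22}\varepsilon$-close to eigenvalues of the compression.
\end{itemize}
Indeed, up to $O(\varepsilon)$, the operator $H_J$ is the direct sum of $E'$ and the compression. Up to $O(e^{-c\ell})$, these eigenfunctions are eigenvectors of $H_J$, and their span contains the $g_i$.

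\begin{proof}[Proof of Lemma \ref{exist}]
In this proof constants may depend on $\beta$.

\smallskip\noindent\emph{Step 1. The central sites.}
Fix $s_1$ and a window $J_0$ of radius $10^4L$ around it. We require $v_j\in[0,0.1]$ strictly between consecutive trimer sites. Then
\[
\mathsf t(s,s')=\epsilon^2|G_{(s,s')}(E_*;s+1,s'-1)|
\]
is multiplied by a factor in $[\epsilon,4\epsilon]$ when $s'$ increases by one. Let $s_2$ be the first site with $\mathsf t(s_1,s_2)\le n^{-1000B}$, and $s_3$ the first with $\mathsf t(s_2,s_3)\le\frac12\varsigma_0\mathsf t(s_1,s_2)$. We require that the ports be good, and that $s_1,s_3$ be good on their outer sides. The quasimodes of the trimer are defined with zero boundary values at the neighboring trimer sites. They also satisfy \eqref{quasi}. So far the potential at the five central sites has not been used.

For $E\in[E_*,E_*+\eta]$, set $v_x=\mathsf v_x(E)$ at these five sites, and compress $H_{J_0}$ to the complement of their quasimodes. By \eqref{quasi}, the $O(n)$ eigenvalues $\lambda_i$ of the compression are $\frac1{100}$-Lipschitz in $E$. Removing a set of measure $O(1/n)$, we can choose $E$ so that (N5) holds and
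\begin{equation}\label{centre}
|\lambda_i-E|\ge n^{-4},\qquad|\lambda_i+\lambda_{i'}-2E|\ge n^{-4}\qquad\text{for all }i,i'.
\end{equation}

The normalized trimer quasimodes have overlaps $O(n^{-1000B}\ln n)$. The matrix of $H_0-E$ between them is tridiagonal, with positive off-diagonal entries $\rho$ and $\varsigma\rho$. This defines $\rho$ and $\varsigma$. Let $\chi_i$ be the fourth powers of their $\ell^4$ norms. Now restrict each $v_{s_i}$ to an interval of length $\rho^2$, so that the diagonal entries are $\rho\,\mathsf e_i(\chi,\varsigma)+O(\rho^2)$. Restrict $v_{o_\pm}$ to intervals of length $\rho^3/2$ as required in (N2).

Apply ($*$) with $\varepsilon=C\rho$. By \eqref{sule}, one of the five eigenfunctions lies near each port, and it is $e^{-c\ell}$-close to the quasimode there. The other three give (N3). Moreover \eqref{centre} holds, up to a factor $2$, for the bath frequencies in the inner half of $J_0$.

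These requirements have probability at least $n^{-20000B}$ and involve only $J_0$. Among $n^{20001B}$ disjoint windows, they hold in at least one, except with probability $e^{-n}$. So $C_0=10^5$ is large enough.

\smallskip\noindent\emph{Step 2. Tuned tuples.}
This step and the next apply to all possible positions of the chains, independently of Step 1. There are only polynomially many cases.

Call $x\in10\ell\Z$ a \emph{candidate} if it is good, if $v_x=\mathsf v_x(\omega_x)$ with $|\omega_x-E_*|\le2\eta$, and if the fourth power of the $\ell^4$ norm of its normalized quasimode at $E_*$ is within $\beta/2$ of $\chi_0$. For a suitable $\chi_0$, these are independent events of probability at least $c\eta$. So every slot contains $n^{3/4}$ candidates, except with superpolynomially small probability.

Condition on the set of candidates and on the potential at all other sites. The $\omega_x$ are then independent, with densities comparable to $1/\eta$. The same holds for $\hat\omega_x=\omega_x+\chi_xI^0$, where $I^0$ is the value assigned to the slot.

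An \emph{item} is a block $\mathcal B_r$, or a chain site outside the blocks. A \emph{tuple} for an item consists of one candidate from each of its slots. Put $S=[n^{1/2}]$ and $\delta_*=\eta S^{-m}\le\mu_+^2$. A tuple is \emph{tuned} if
\[
|\hat\omega_x-E|\le\frac\eta{4d}\ \text{ for a single site},\qquad\Big|\sum_{a\in\mathcal B_r}f_{r,a}(\hat\omega_a-E)-t\Big|\le\delta_*\ \text{ for a block}.
\]
Here $|t|\le\eta$. The parameters $E$ and $t$, and $t'$ below, run over a grid of mesh $\delta_*$.

For each item form $[n^{1/4}]$ disjoint \emph{pools}, each with $S$ candidates per slot. For a block, a given tuple is tuned with probability comparable to $S^{-m}$. Two different tuples are both tuned with probability at most $CS^{-2m}$. By the second moment method, each pool contains a tuned tuple with probability at least $c$. This is also true for single sites. The pools are independent, so at least $cn^{1/4}$ of them contain one, except with superpolynomially small probability.

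\smallskip\noindent\emph{Step 3. Unwanted resonances.}
Consider the boxes $10\ell i+[-15\ell,15\ell]$ within $3000L$ of the item. Given a tuple, the \emph{local eigenvalues} of a box $J$ are those of $H_J$. If $J$ contains a site of the tuple, we first compress $H_J$ to the complement of the quasimode of that site. By \eqref{quasi}, the local eigenvalues are $\frac1{100}$-Lipschitz in the frequencies of the tuple.

Let $\mathbf c\ne0$ be a bounded half-integer vector on the item. For a block, assume that $\mathbf c$ is not proportional to $f_r$. Call a pool \emph{bad} for $(\mathbf c,t')$ if it contains a tuned tuple with
\begin{equation}\label{bad}
|\mathbf c\cdot\omega+t'-\lambda_1-\dots-\lambda_\nu|\le3n^{-20}
\end{equation}
for some local eigenvalues $\lambda_i$, where $0\le\nu\le2$.

In a block we can vary two frequencies so that the tuned sum stays fixed while $\mathbf c\cdot\omega$ moves at least $0.4$ times as fast as they do. For a single site we vary its frequency. So fix the two boxes and all variables outside the pool. The pool is then bad with probability at most $CS\ell^2n^{-20}/\eta\le n^{-19}$.

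Suppose that $n^{1/8}$ pools are bad, and choose a pair of boxes witnessing this for each. A pair contains at most six candidates. We can therefore select $p\ge n^{1/8}/13$ of these pools so that no selected pair contains a candidate of another selected pool. Given the variables outside the selected pools, the $p$ events are independent. There are at most $n^2$ pairs of boxes, so the probability is at most $(n^3\cdot n^{-19})^p$. By the Borel--Cantelli lemma, almost surely for large $n$, fewer than $n^{1/8}$ pools are bad for each item and each choice of the parameters.

\smallskip\noindent\emph{Step 4. Selection.}
We choose tuned tuples one item at a time, first for all single sites and then for the blocks. The single sites in the support of $f_r$ have total weight at most $2d$. So the target $t$ that (N2) requires for $\mathcal B_r$ satisfies $|t|\le\eta$. At each choice we can avoid \eqref{bad} for boundedly many pairs $(\mathbf c,t')$. We always include the pairs $(e_a,0)$. By ($*$), this gives (N1), and it shows that every nearby bath frequency is $e^{-c\ell}$-close to a local eigenvalue.

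Let $k$ be as in (N4). Whenever $k$ is proportional to $f_r$ on $\mathcal B_r$, subtract the multiple of $f_r$ that cancels it there. Then discard the central entries, and call the result $k'$. By (N2),
\[
k\cdot\omega=\nu E+k'\cdot(\omega-E\one)+O(\rho^3).
\]
If $k'\ne0$, consider the last item chosen on which it is nonzero. Avoiding one condition \eqref{bad} for that item gives (N4) for $k$. Each item receives boundedly many such conditions.

If $k'=0$, then $\nu\ne0$, since otherwise $k\in\Lambda$. The integer combinations of the $f_r$ with $r\ge0$ have sums divisible by $2b$. So $k$ involves a central or an auxiliary site, and (N4) follows from \eqref{centre}.
\end{proof}

\section{Proof of the main theorem}

\subsection{The reference motion}
For each chain write $\kappa_r=\kappa_{u_r}$. By Proposition \ref{product}, $\kappa_r$ has constant sign along \eqref{path}, and $|\kappa_r|\ge\tau^{3.01}$. Choose angles $\theta^0$ with $u_r\cdot\theta^0\in\{0,\pi\}$ and $\kappa_r\cos(u_r\cdot\theta^0)<0$ for all $r$. Let $I^*(\lambda)$ be the critical point of $Z^c(\cdot,\theta^0)-(\Omega+\lambda)\sum I_a$ on $I^0+\operatorname{span}\{e_o,f_r\}$. It is $e^{-n}$-close to $I^h$ in $C^2[0,4\mu]$.

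The mass $\sum I_a^*(\lambda)$ has derivative comparable to $M/\mu$. It increases from $O(M\sqrt\mu+\mu)$ to more than $M$. Choose $\lambda_\pm(t)$ on $[0,T]$ so that
\begin{itemize}
\item the two masses are affine in $t$ and have a constant sum;
\item $\lambda_+(0)=\lambda_-(T)=0$;
\item together with the mass of the trimer, the total is $M$.
\end{itemize}
Put $\theta_a^*(t)=\theta_a^0+\int_0^t(\Omega+\lambda)$. Our initial data have $(I,\theta)=(I^*,\theta^*)$ on the ports and chains, and $w=0$. The trimer starts on its chaotic level. Since $\mathcal A$ is Hermitian and $\|\nabla\mathcal R\|\le\tau^{57}$, we have $\|w(t)\|\le\tau^{53}$ for $t\le T$, as long as $|z|_\infty\le\varrho/4$.

\subsection{Steering the trimer}
Let $\zeta_i=\rho^{-1/2}e^{\ii Et}z_{s_i}$, and write $\zeta_-=\zeta_1$, $\zeta_+=\zeta_3$. In the time $\rho t$, the vector $\zeta$ obeys the equations of $\mathsf h$ up to $O(1/n)$ in $C^1$. Call a solution \emph{controlled} as long as the port and chain actions are within a factor $2$ of $I^*$, and the mass and energy of $\zeta$ are within $C/n$ of their initial values.

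\begin{lem}\label{steer}
There are $T_1>0$, nonzero numbers $V_\pm$ and an arc $\mathcal J_0$ of initial data with the following property. As long as the solutions are controlled, one can construct closed arcs $\mathcal J_0\supset\mathcal J_1\supset\cdots$ and times $0=t_0<t_1<\cdots$ depending on the datum. Once $\mathcal J_i$ is known, an angle $\vartheta_i$ may be chosen freely, and then all solutions from $\mathcal J_{i+1}$ satisfy
\[
T_1\le\rho(t_{i+1}-t_i)\le2T_1,\qquad\Big|\rho\int_{t_i}^{t_{i+1}}\zeta_\pm\,dt-e^{\ii\vartheta_i}V_\pm\Big|\le\frac{|V_\pm|}{100}.
\]
For two solutions from $\mathcal J_i$ and $i'\le i$, the times $t_{i'}$ differ by at most $C2^{i'-i}/\rho$, and the states at these times differ by at most $n^C2^{i'-i}$.
\end{lem}

\begin{proof}
Consider first a chaotic trimer alone. By the Smale--Birkhoff theorem, it has a horseshoe whose orbits alternate excursions along $\zeta^h$ with any sufficiently large numbers of turns around $\zeta^P$. The integrals of $\zeta^P$ are bounded, because $e^{\ii\alpha_0}\ne1$. So an orbit with $p$ excursions, separated by sufficiently many turns, satisfies
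\[
\int\zeta\,dt=\sum_{j=1}^pe^{\ii\phi_j}V+O(1),
\]
with an error independent of $p$. An extra turn before the $j$th excursion adds $\alpha_0$ to $\phi_j$, up to an arbitrarily small error. Since $\alpha_0/2\pi$ is irrational, all $\phi_j$ can be brought close to any given angle.

Fix $p$ large. We obtain finitely many words which realize the estimate, with error $|V_\pm|/200$ and $(V_-,V_+)=(pV_1,pV_3)$. The word to be used depends only on the difference between $\vartheta_i$ and the initial phase of $\zeta$. We let all words begin with the same large number of turns. We add turns at the end to make their durations nearly equal.

For the full system, let $\mathbf x\in\mathbb R^2$ be coordinates on a section of the horseshoe. Let $\mathbf y$ collect the other variables: the mass $\mathsf m$, energy $\mathsf h$ and phase $\phi_0$ of $\zeta$, together with $t,\theta,I,w$. Measure increments of $\mathbf y$ in the norm
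\[
\sqrt n(|\delta\mathsf m|+|\delta\mathsf h|)+|\delta\phi_0|+\rho|\delta t|+\rho|\delta\theta|_\infty+n|\delta I|_\infty+\|\delta w\|.
\]
A return takes time $O(1/\rho)$. During it, $\mathsf m$ and $\mathsf h$ change by $O(1/n)$ in $C^1$, and $I$ changes by $O(e^{-n})$ in $C^1$. The Hessian of $h$ is bounded on $\ell^\infty$, and $w$ evolves unitarily up to negligible errors. So for the return map, $\mathbf x'$ is $C^1$-close to the horseshoe map, and
\[
\|\partial_{\mathbf y}\mathbf x'\|=o(1),\qquad\|\partial_{\mathbf x}\mathbf y'\|\le C,\qquad\|\partial_{\mathbf y}\mathbf y'\|\le1+o(1).
\]

Consider the tangent vectors with $\delta\mathbf x$ in the unstable cone and $\|\delta\mathbf y\|\le C_2|\delta\mathbf x|$. For large $C_2$, they form an invariant and uniformly expanded cone field. An arc tangent to it that crosses a Markov rectangle therefore contains, for each allowed next symbol, a subarc whose image is of the same kind. Start with such an arc on which $\mathbf y$ is constant.

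Before choosing a word, restrict the arc to the points that will make the initial turns common to all words. The phase $\phi_0$ is then nearly constant along the arc, so one word serves all its points. The last assertion follows from the backward contraction of the arcs. The argument is stable under small changes of the coefficients of $\mathsf h$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
For each chain put
\[
\xi_o=\theta_o-\theta_o^*,\qquad\xi_r=\sum_{a\ne o}u_{r,a}(\theta_a-\theta_a^*),\qquad\sigma=I_o-I_o^*+\cM_1+\tau^{0.02}\xi_o.
\]
All indices of $Z$ lie in $\Lambda$. So on the chain sites, up to a negligible $O(\tau^{40})$,
\[
I-I^*=\sum_rP_ru_r,\qquad I^*-I^0=\sum_rP_r^*(t)u_r.
\]
Define
\[
\cE(t,P,\xi)=Z^c(I_o^*,\theta_o^*,I,\theta)-Z^c(I^*,\theta^*)-(\Omega+\lambda)\sum_{a\ne o}(I_a-I_a^*),
\]
where the first term has the reference values at the port and the actual values on the chain.

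The function $h$ is uniformly convex, and $k\cdot\theta^0\in\pi\Z$ for all $k$ in $Z^c$. By Lemma \ref{links}(i) and Proposition \ref{product}, the harmonics other than the links contribute at most $e^{-\gamma n/4}\sum|\kappa_r|\xi_r^2$ to the $\xi$-dependent part of $\cE$. Hence
\begin{equation}\label{coer}
\cE\asymp\sum_{a\ne o}(I_a-I_a^*)^2+\sum_r|\kappa_r|\xi_r^2\qquad\text{if }|\xi_r|\le1,\ |I-I^*|\le\tau.
\end{equation}
We show by continuity that, for a suitable choice of the $\vartheta_i$, both chains satisfy
\begin{equation}\label{boot}
|\sigma|\le\tau^{1.99},\qquad\cE\le\tau^{3.4}\qquad\text{for }0\le t\le T.
\end{equation}
Assume that \eqref{boot} holds up to some time. By \eqref{coer}, the variables then stay well inside the region where \eqref{coer} is valid.

\smallskip\noindent\emph{Step 1. The ports and the trimer.}
A monomial that contains the port and another site has length at least $2L-o(n)$. Hence
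\[
\dot\xi_o=\chi'(I_o-I_o^*)+O_*(\tau^2)=-\chi'\tau^{0.02}\xi_o+O(\tau^{1.99}),\qquad\tfrac12\le\chi'\le2.
\]
It follows that
\begin{equation}\label{servo}
|\xi_o|\le C\tau^{1.97},\qquad|I_o-I_o^*|+|\dot\xi_o|\le C\tau^{1.99}.
\end{equation}
Along the reference motion, the sum of the two masses is constant. Also $Z^c-E\sum I_a$ changes by $O(\rho^3)$, since its derivative with respect to the mass is $\Omega+\lambda-E$. Conservation of mass and energy now shows that the solution is controlled.

\smallskip\noindent\emph{Step 2. The chains stay locked.}
The variables $(P,\xi)$ obey the Hamiltonian equations of $\cE_1=\cE+\dot P^*\cdot\xi$, up to errors caused by the port and by the sites behind it.

A monomial that joins the port to a site $y_i$ with $i\ge1$ has length at least $3L$. A monomial that meets the chain only at auxiliary sites has zero flow on the first gap, which therefore contributes $2L$. Reaching the trimer adds another $2L$. By \eqref{servo}, the errors are thus $O_*(\tau^{3.99})$ in $\dot\xi_r$ for $r\le0$, and $O_*(\tau^{4.97})$ in all other equations. For $r\le0$ we have $\partial_{\xi_r}\cE_1\lesssim\tau^3$. All other first derivatives of $\cE_1$ in $(P,\xi)$ are $O_*(\sqrt\cE+1/T)$.

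Moreover $\dot P^*\lesssim T^{-1}$, $\ddot P^*\lesssim T^{-2}$ and $|\xi_r|\le C\tau^{-1.505}\sqrt\cE$. We obtain $|\cE_1-\cE|\le\tau^{3.44}$ and
\[
\frac{d\cE_1}{dt}\le C|\dot\lambda|\Big(n^{101}+\max_r\Big|\frac d{d\lambda}\ln|\kappa_r(I^h)|\Big|\Big)\cE+\tau^{4.96}\sqrt\cE+\tau^{6.98}.
\]

To bound the logarithmic derivative, note that $\kappa_r\prod I_a^{-|u_{r,a}|/2}$ is a power series in $I$. Along \eqref{path} it is analytic and $O_*(c_{u_r})$ for $|\lambda|\le100\mu$. By Proposition \ref{product}, it is comparable to $c_{u_r}$ on $[0,4\mu]$. Truncate its Taylor series at degree $C\beta n$ and apply Bernstein's inequality. This gives
\[
\Big|\frac d{d\lambda}\ln|\kappa_r(I^h)|\Big|\le\frac{C\beta n}{\sqrt{\lambda(4\mu-\lambda)}}+\frac C{\lambda+\mu^{3/2}}.
\]
The integral of the right side is $O(\beta n)$, and $\lambda(t)$ is monotone. By Gronwall's inequality,
\[
\cE\lesssim\tau^{3.44}+T(\tau^{4.96+1.7}+\tau^{6.98})\lesssim\tau^{3.41}.
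\]
This improves the second bound in \eqref{boot}.

\smallskip\noindent\emph{Step 3. The feedback.}
By Proposition \ref{port}, Lemma \ref{steer} and \eqref{servo}, the increment of $\sigma_\pm$ over $[t_i,t_{i+1}]$ is
\[
\im\big[Y_\pm(e^{\ii\vartheta_i}+\varepsilon_\pm)\big],\qquad|\varepsilon_\pm|\le\tfrac1{50},\qquad Y_\pm=U_\pm V_\pm\sqrt{I^*_{o_\pm}/\rho}\;e^{\ii(\theta^*_{o_\pm}-Et_i)}.
\]
Here $\tau^2\lesssim|Y_\pm|\lesssim\tau^2$.

The values $\sigma_\pm(t_i)$ vary by $O_*(\tau^2)$ along $\mathcal J_i$. Indeed, $n^2$ steps earlier their variation was negligible, by Lemma \ref{steer}, and each step changes them by $O_*(\tau^2)$. If $i<n^2$, use instead $\sigma(0)\lesssim\tau^2$. The $Y_\pm$ vary along $\mathcal J_i$ by a factor $1+o(1)$.

Put $X_\pm=\sigma_\pm Y_\pm$. Choose $\vartheta_i$ so that $\im[(X_++X_-)e^{\ii\vartheta_i}]=-|X_++X_-|$ at one point of $\mathcal J_i$. Then, for every solution from $\mathcal J_{i+1}$, the increment of $\sigma_+^2+\sigma_-^2$ is at most
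\begin{equation}\label{lyap}
-2|X_++X_-|+\tfrac1{20}(|X_+|+|X_-|)+\tau^{3.999}.
\end{equation}

By (N2), the argument of $Y_+/Y_-$ rotates at an almost constant speed comparable to $\rho^3$. One revolution takes $O(\rho^{-2})$ steps, during which $\sigma_\pm$ change by $O_*(\tau^2)$. Suppose that $\max|\sigma_\pm|\ge\tau^{1.995}$ at the start of a revolution, and let $X=\max|X_\pm|$ at that time. For half of the revolution, hence for at least a quarter of its steps, we have $|X_++X_-|\ge(1-o(1))X$. The average of \eqref{lyap} is then at most $-X/3$. So $\sigma_+^2+\sigma_-^2$ decreases over the revolution. It follows that $|\sigma_\pm|\le3\tau^{1.995}$ at all times, which improves the first bound in \eqref{boot}.

Thus the construction continues up to time $T$. We take any datum in the last arc.

\smallskip\noindent\emph{Step 4. Return to the original variables.}
By \eqref{Q},
\[
|Q_j|\le n\max\{|z_a|:|a-j|\le n\}+e^{-c(n+\dist(j,\cS))}.
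\]
We have $q(0)=Q$, and $\|q(T)-Q\|\le\tau$. So, up to negligible terms, the mass of $q$ on any set is at most $n^4$ times the sum of the actions within distance $n$ of that set.

At time $0$ the right chain has mass $O(M\sqrt{\mu_+})$. All other occupied sites lie in $|j|\le\frac12n^{C_0B}$. At time $T$ the left chain and the central sites have mass $O(\rho)$, and each action of the right chain is $O(\mu_+)$. Dividing by $M\ge n^{-2B}$, we obtain \eqref{m1} and the bound on $\|q(T)\|_{\ell^\infty}$.

Finally, the right chain has length $\mathsf L\asymp nM/\mu_+$. The normalized second moment at time $0$ is at most $Cn^{2C_0B}+n^5\sqrt{\mu_+}\,\mathsf L^2$. At time $T$, half of the mass lies in $|j|\ge n^{-5}\mathsf L$. By the choice of $A'$, this gives \eqref{m2}.
\end{proof}

\end{document}
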